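\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Skoda's Division Theorem under partial positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an $L^2$ division theorem in which only sums of curvature eigenvalues are bounded from below. It is enough that, for each $k$, the $k$ smallest eigenvalues with respect to the Fubini--Study form of the generators add up to more than $k^2$, uniformly. Skoda's theorem, with its sharp constant, is a special case. We show that no convex curvature condition can be weaker, and that the slope in the resulting sufficient condition $\mu_k\ge 2k-1+\eps$ cannot be lowered.
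\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the curvature hypothesis of the $L^2$ division theorem. Skoda's theorem requires every eigenvalue of the curvature to be large. We show that most of this requirement can be dropped, and we find the weakest convex hypothesis that can take its place.

Throughout, $X$ is a connected Stein manifold of dimension $n$, and $E,G\to X$ are holomorphic line bundles. We fix a non-zero $h=(h_1,\dots,h_r)\in H^0(X,(E^*\otimes G)^{\oplus r})$ with $r\ge2$, and a singular Hermitian metric $e^{-\phi}$ on $E$ with $\ddb\phi\ge0$. Set
\[
q:=\min(n,r-1),\qquad \omega_h:=\ddb\log|h|^2\quad\text{on }\{h\neq0\}.
\]
We write $\mu_1\le\mu_2\le\cdots$ for the eigenvalues of the absolutely continuous part of $\ddb\phi$ with respect to $\omega_h$. Null directions of $\omega_h$ count as $+\infty$ (see Definition \ref{def:eigen}).

\begin{maintheorem}[\textbf{$L^2$ division}]\label{thm:A}
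Let $\eps_1,\dots,\eps_q>0$ and assume that almost everywhere
\begin{equation}\label{eq:hyp}
\mu_1+\dots+\mu_k\ \ge\ k(k+\eps_k),\qquad k=1,\dots,q.
\end{equation}
Then for every $g\in H^0(X,G\otimes K_X)$ with
\[
\norm{g}^2:=\int_X\frac{|g|^2}{|h|^2}\,e^{-\phi}<+\infty
\]
there is $f\in H^0(X,E^{\oplus r}\otimes K_X)$ such that $g=h_1f_1+\dots+h_rf_r$ and
\[
\norm{f}^2:=\int_X|f|^2e^{-\phi}\le C_\eps\norm{g}^2,\qquad
C_\eps:=1+\sum_{k=1}^q\frac{q(q-1)\cdots(q-k+1)}{\eps_1\cdots\eps_k}.
\]
\end{maintheorem}

Skoda's theorem \cite{Sk72,Sk78,De82} assumes that $\mu_1\ge\alpha q$ for some $\alpha>1$. In that case \eqref{eq:hyp} holds with $\eps_k=\alpha q-k$, and $C_\eps$ is exactly Skoda's constant $\frac{\alpha}{\alpha-1}$ (Remark \ref{rem:skoda}). So Theorem \ref{thm:A} also contains the division theorem that Albesiano \cite{Al24} obtained by degeneration, in which $q$ is replaced by $r-1$, the constant is $\frac{r\alpha}{\alpha-1}$, and $\alpha<\frac{r+1}{r-1}$. But \eqref{eq:hyp} asks for much less than $\mu_1>q$. For instance, it holds with all $\eps_k=\eps$ as soon as
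\begin{equation}\label{eq:odd}
\mu_1\ge1+\eps,\quad \mu_2\ge3+\eps,\quad\dots,\quad\mu_q\ge2q-1+\eps .
\end{equation}

The refinements of Varolin \cite{Va08} and Takakura \cite{Ta25} go in another direction: they keep the factor $|h|^{-2q}$ in the weight, and modify the two norms by functions of $|h|$. Ji \cite{Ji11} extends Skoda's estimate to exact sequences. As far as the eigenvalues are concerned, the weakest earlier hypothesis that we know of is the Nakano positivity of the kernel of $h\colon E^{\oplus r}\to G$. It underlies Skoda's proof, and it is the hypothesis of the estimate used by Li, Meng, Ning and Zhou \cite{LMNZ1,LMNZ2}. In our notation it reads $\sum_k1/\mu_k<1$. This implies $\mu_1+\dots+\mu_k>k^2$ by the Cauchy--Schwarz inequality. The converse is false: the reciprocals of the bounds in \eqref{eq:odd} add up to about $\frac12\log q$.

Since the kernel need not be positive, we resolve it by the Koszul complex. The use of this complex for division with estimates goes back to H\"ormander \cite{Ho67} (see also \cite{Sz08}). Its combination with vanishing theorems is the basis of Mumford's regularity lemma \cite{Mu66} and of the algebraic Skoda theorem of Ein and Lazarsfeld \cite{EL99}. The main idea here is to solve all the $\dbar$-equations using a perturbation of $\omega_h$ itself as the K\"ahler metric. The equation in degree $k$ then sees only the $k$ smallest eigenvalues, and an orthogonality at each step keeps the constant sharp in Skoda's case.

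Our next result says that \eqref{eq:hyp} is optimal. A \emph{convex curvature condition} is a non-empty convex set $\cC\subset[0,\infty)^q$ that is stable under permuting and under increasing the coordinates. Skoda's hypothesis, $\sum1/\mu_k<1$ and \eqref{eq:hyp} are all of this kind. Let $C(\cC)\in[0,+\infty]$ be the best constant in the conclusion of Theorem \ref{thm:A}, over all data with $\min(n,r-1)=q$ and $(\mu_1,\dots,\mu_q)\in\cC$ almost everywhere.

\begin{maintheorem}[\textbf{optimality}]\label{thm:B}
Let $\cC$ be a convex curvature condition and let $s_k:=\inf_{m\in\cC}\frac1k(m_1+\dots+m_k)$. Then $C(\cC)<+\infty$ if and only if $s_k>k$ for $k=1,\dots,q$. In that case, with $\eps_k=s_k-k$,
\[
\max_{1\le k\le q}\Bigl(1+\frac{k}{\eps_k}\Bigr)\le C(\cC)\le C_\eps .
\]
The two bounds coincide when $s_1=\dots=s_q$.
\end{maintheorem}

If convexity is given up, the natural guess is that $\mu_k>k$ for all $k$ should suffice. This is what the examples behind Theorem \ref{thm:B} require, and it is the Andreotti--Grauert condition for the $k$-th equation. The guess is false, and the correct slope is $2$. By a \emph{counterexample} we mean data as above, with $\phi$ smooth and $h$ nowhere zero, together with a $g$ of finite norm for which the division problem has no solution of finite norm.

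\begin{maintheorem}[\textbf{the critical slope}]\label{thm:C}
\leavevmode
\begin{enumerate}
\item For every $q\ge2$ there are $\alpha>1$ and a counterexample with $\min(n,r-1)=q$ and $\mu_k\ge\alpha k$ for all $k$.
\item For every real sequence with $\limsup m_k/k<2$ there is a counterexample with $\mu_k\ge m_k$ for all $k$.
\item For real $\alpha$ and $\beta$, the hypothesis that $\mu_k\ge\alpha k+\beta$ for all $k$ guarantees $L^2$ division in every dimension if and only if $\alpha\ge2$ and $\alpha+\beta>1$.
\end{enumerate}
\end{maintheorem}

Two questions remain open. We do not know the exact value of $C(\cC)$ when the $s_k$ are unequal, and we do not classify all the sufficient non-convex conditions for a fixed $q$.

Section \ref{sec:background} defines the eigenvalues and recalls the $L^2$ existence theorem that we use. Section \ref{sec:lemma} contains a lemma of linear algebra, which allows us in Section \ref{sec:reductions} to pass to smooth weights and complete metrics without changing the $\eps_k$. Theorem \ref{thm:A} is proved in Section \ref{sec:proof}, Theorem \ref{thm:B} in Section \ref{sec:convex}, and Theorem \ref{thm:C} in Section \ref{sec:flags}.

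\section{Background and notation}\label{sec:background}

For an $n$-form $g$ we write $|g|^2=\sqrt{-1}^{\,n^2}g\wedge\bar g$ in local frames, so the integrals above need no choice of metric. The local weights $\phi$ are taken to be plurisubharmonic, and $\Theta$ denotes the absolutely continuous part of the positive current $\ddb\phi$. We identify real $(1,1)$-forms with Hermitian forms, and write $\theta(v)$ for $\theta(v,v)$.

\begin{definition}\label{def:eigen}
Let $\theta$ and $\omega$ be semipositive Hermitian forms on a finite-dimensional space $V$, and let $\ell$ be the rank of $\omega$. The \emph{eigenvalues} $\mu_1\le\dots\le\mu_\ell$ of $\theta$ with respect to $\omega$ are those of the Hermitian form
\[
[v]\longmapsto\min\{\theta(v+u)\mid u\in\ker\omega\}
\]
on the inner product space $(V/\ker\omega,\omega)$. We set $\mu_k=+\infty$ for $k>\ell$. The pair $(\theta,\omega)$ is \emph{$\eps$-positive} if these numbers satisfy \eqref{eq:hyp}.
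\end{definition}

By Ky Fan's minimum principle,
\begin{equation}\label{eq:fan}
\mu_1+\dots+\mu_k=\inf\bigl\{\theta(v_1)+\dots+\theta(v_k)\bigm| v_1,\dots,v_k\in V\text{ are $\omega$-orthonormal}\bigr\}.
\end{equation}
Thus \eqref{eq:hyp} says that $\Theta\wedge\omega_h^{k-1}\ge(k+\eps_k)\,\omega_h^k$ on every complex $k$-plane.

\begin{remark}\label{rem:skoda}
In \cite{Al24} the division theorem is stated for metrics $e^{-\varphi}$ on $E$ and $e^{-\psi}$ on $G$ with $\ddb\varphi\ge\frac{s}{s+1}\ddb\psi$. Here $s=\alpha q$ in Skoda's theorem, and $s=\alpha(r-1)$ in Albesiano's. Put
\[
\phi:=\varphi+s\,(\log|h|^2-\psi+\varphi).
\]
Our two norms then become the ones used there, and $\ddb\phi\ge s\,\ddb\log|h|^2$. So we may take $\eps_k=s-k$. The constant $C_\eps$ is the number $c_0$ determined by $c_q=1$ and $c_{k-1}=1+\frac{q-k+1}{s-k}\,c_k$. Descending induction gives $c_k=\frac{s-k}{s-q}$, so that
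\[
C_\eps=\frac{s}{s-q}.
\]
\end{remark}

The analytic input is the following form of the Andreotti--Vesentini--H\"ormander theorem. The curvature is not assumed to be semipositive.

\begin{theorem}[{\cite{AV65}; \cite[Chapter VIII, \S4]{De12}}]\label{thm:AV}
Let $(\Omega,\omega)$ be a complete K\"ahler manifold of dimension $n$, let $\psi$ be a smooth real function on $\Omega$, and let $1\le k\le n$. Assume that the sum of the $k$ smallest eigenvalues of $\ddb\psi$ with respect to $\omega$ is everywhere at least $c>0$. Then for every $\dbar$-closed $(n,k)$-form $w$ in $L^2(e^{-\psi})$ there is an $(n,k-1)$-form $u$ with $\dbar u=w$ and
\[
\int_\Omega|u|_\omega^2e^{-\psi}\,dV_\omega\le\frac1c\int_\Omega|w|_\omega^2e^{-\psi}\,dV_\omega .
\]
\end{theorem}

Finally, let $H$ be a nowhere vanishing holomorphic map to a Hermitian vector space. We will use the standard formula
\begin{equation}\label{eq:FS}
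\bigl(\ddb\log|H|^2\bigr)(v)=\frac{|dH(v)^\perp|^2}{|H|^2}=\min_{t\in\C}\frac{|dH(v)-tH|^2}{|H|^2},
\end{equation}
where $\perp$ is the projection orthogonal to $H$. In particular, $\omega_h$ has rank at most $q$.

\section{A linear algebra lemma}\label{sec:lemma}

The form $\omega_h$ may be degenerate, and it is usually not complete. The last part of the next lemma lets us repair both defects at no cost. Set
\[
M:=\max_{1\le k\le q}k(k+\eps_k).
\]

\begin{lemma}\label{lem:linear}
\leavevmode
\begin{enumerate}
\item For fixed $\omega$, the forms $\theta$ such that $(\theta,\omega)$ is $\eps$-positive make up a closed convex set, which is stable under adding semipositive forms. The pull-back of an $\eps$-positive pair by a linear map is $\eps$-positive.
\item If $(\theta,\omega)$ is $\eps$-positive and $0<\omega'\le\omega$, then $(\theta,\omega')$ is $\eps$-positive.
\item If $(\theta,\omega)$ is $\eps$-positive and $\eta>0$, then $(\theta+M\eta,\omega+\eta)$ is $\eps$-positive.
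\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:fan}, and part (2) from the min-max principle.

For (3), let $k\le q$ and let $v_1,\dots,v_k$ be orthonormal for $\omega+\eta$. The sum
\[
S:=\sum_i(\theta+M\eta)(v_i)
\]
is a trace, so it depends only on the span of the $v_i$. We may therefore assume that $\omega(v_i,v_j)=t_i\delta_{ij}$ with $0\le t_i<1$. Then $\eta(v_i)=1-t_i$.

If some $t_i$ vanishes, then $S\ge M\ge k(k+\eps_k)$. Otherwise the vectors $v_i/\sqrt{t_i}$ are $\omega$-orthonormal. So the non-negative numbers $m_i:=\theta(v_i)/t_i$ add up to at least $k(k+\eps_k)$, and
\[
S=\sum_i\bigl(t_im_i+(1-t_i)M\bigr)\ge\sum_i\min(m_i,M)\ge\min\Bigl(\sum_im_i,\,M\Bigr)\ge k(k+\eps_k).\qedhere
\]
\end{proof}

\section{Preliminary reductions for Theorem \ref{thm:A}}\label{sec:reductions}

In this section we deduce Theorem \ref{thm:A} from the following statement.

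\begin{proposition}\label{prop:smooth}
Let $(\Omega,\omega)$ be a complete K\"ahler manifold of dimension $n$, and let $h\colon\Omega\to\C^r\setminus\{0\}$ be holomorphic with $\omega_h\le\omega$. Let $\phi$ be a smooth plurisubharmonic function such that $(\ddb\phi,\omega)$ is $\eps$-positive at every point. Then the conclusion of Theorem \ref{thm:A} holds on $\Omega$, with $E$ and $G$ trivial.
\end{proposition}

\subsection*{Trivial bundles and no common zeros}
Choose a non-zero section $e$ of $E$ and an index $i$ with $h_i\not\equiv0$. Let $D$ be the zero set of the section $h_ie$ of $G$. Then $X\setminus D$ is Stein, both bundles are trivial on it, and $h$ has no zeros there.

The local weights $\phi$ are locally bounded above. So a solution of finite norm on $X\setminus D$ is locally square integrable near $D$, and extends holomorphically across $D$. The extension solves the same equation and has the same norm. We may thus assume that $E$ and $G$ are trivial and that $h$ vanishes nowhere.

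\subsection*{Smooth weights and complete metrics}
Embed $X$ as a closed submanifold of $\C^N$. By \cite{DG60} there is a holomorphic retraction $\pi$ from a neighborhood of $X$ onto $X$, which we may take to be a submersion. Let $\omega_0:=\ddb|x|^2$ on $X$. For large $j$ set
\[
X_j:=X\cap\{|x|^2<j\},\qquad \rho_j:=|x|^2-\log\Bigl(1-\frac{|x|^2}{j}\Bigr),\qquad \eta_j:=\frac1j\ddb\rho_j .
\]
Then $\eta_j\ge\omega_0/j$. The form $\eta_j$ is the restriction of a complete metric of the ball, so $\omega_j:=\omega_h+\eta_j$ is a complete K\"ahler metric on $X_j$.

For small $y\in\C^N$ the holomorphic map $F_y(x):=\pi(x+y)$ is defined near the compact set $\overline{X_j}$. As $y\to0$, it tends to the identity together with its derivatives. Choose $0<\nu_j\le1/j$ such that
\begin{equation}\label{eq:close}
F_y^*\omega_h\ge\omega_h-\omega_0/j\quad\text{on }\overline{X_j}\text{ whenever }|y|\le\nu_j .
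\end{equation}
Let $\chi_j$ be a smooth radial probability density supported in $\{|y|\le\nu_j\}$, and define on $X_j$
\[
\phi_j(x):=\int\phi(F_y(x))\,\chi_j(y)\,dy+\frac{2M}{j}\rho_j(x).
\]
The first term is a convolution of the plurisubharmonic function $\phi\circ\pi$. Hence the $\phi_j$ are smooth and plurisubharmonic, they are locally bounded above uniformly in $j$, and $\phi\le\phi_j\to\phi$ pointwise. Since $\ddb(\phi\circ\pi)\ge\pi^*\Theta$ as currents, we have at each point of $X_j$
\begin{equation}\label{eq:average}
\ddb\phi_j\ge\int\bigl(F_y^*\Theta+2M\eta_j\bigr)\chi_j(y)\,dy .
\end{equation}

Fix $x\in X_j$. Because $\pi$ is a submersion, the pair $(F_y^*\Theta,F_y^*\omega_h)$ is $\eps$-positive at $x$ for almost every $y$. By Lemma \ref{lem:linear}(3), so is
\[
(F_y^*\Theta+2M\eta_j,\ F_y^*\omega_h+2\eta_j).
\]
By \eqref{eq:close} the second entry is at least $\omega_j$, so Lemma \ref{lem:linear}(2) lets us replace it by $\omega_j$. Averaging in $y$ and using \eqref{eq:average}, we find that $(\ddb\phi_j,\omega_j)$ is $\eps$-positive.

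Proposition \ref{prop:smooth} now gives solutions $f^{(j)}$ of the division problem on $X_j$ with
\[
\int_{X_j}|f^{(j)}|^2e^{-\phi_j}\le C_\eps\int_{X_j}\frac{|g|^2}{|h|^2}e^{-\phi_j}\le C_\eps\norm g^2 .
\]
They are locally bounded in $L^2$, so a subsequence converges locally uniformly to a solution $f$ on $X$. Fatou's lemma gives $\norm f^2\le C_\eps\norm g^2$.

\begin{remark}
By the first reduction, Theorem \ref{thm:A} holds on every manifold that becomes Stein after removing a hypersurface, and in particular on projective manifolds.
\end{remark}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}

It remains to prove Proposition \ref{prop:smooth}.

\subsection{Setup}
We work with differential forms on $\Omega$ with values in the exterior algebra of $\C^r$. The standard basis vectors $e_1,\dots,e_r$ are taken to anticommute with $1$-forms. Let $\iota$ be the antiderivation that kills scalar forms and sends $e_i$ to $h_i$. Then
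\[
\iota^2=0,\qquad \iota\dbar=-\dbar\iota .
\]
The pointwise adjoint $\iota^*$ is left multiplication by $\sum\bar h_ie_i$, and $\iota\iota^*+\iota^*\iota=|h|^2$. Set
\[
\tau:=\frac1{|h|^2}\sum_i\bar h_ie_i,\qquad \beta:=\dbar\tau .
\]
We have $\iota\tau=1$, and therefore $\iota\beta=0$. Also $\dbar\beta=0$.

For a form $u$ with values in $\Lambda^k\C^r$ define
\[
\norm u^2:=\int_\Omega|u|^2_\omega\,|h|^{2k-2}e^{-\phi}\,dV_\omega .
\]
On $(n,0)$-forms this is the norm of $g$ when $k=0$, and the norm of $f=\sum e_i\wedge f_i$ when $k=1$.

Pointwise we have $|\iota u|^2+|\iota^*u|^2=|h|^2|u|^2$, and the image of $\iota^*$ is orthogonal to $\ker\iota$. Hence
\begin{equation}\label{eq:contract}
\norm{\iota u}\le\norm u .
\end{equation}
Moreover, if $v$ and $u$ take values in $\Lambda^k\C^r$ and $\Lambda^{k+1}\C^r$ respectively, then
\begin{equation}\label{eq:pyth}
\norm{\tau\wedge v+u}^2=\norm v^2+\norm u^2\qquad\text{whenever }\iota v=0\text{ and }\iota u=0 .
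\end{equation}

\subsection{The obstruction forms}
For $k\ge0$ let $v_k:=\beta^k\wedge g$. This is an $(n,k)$-form with values in $\Lambda^k\C^r$. It satisfies $\dbar v_k=0$ and $\iota v_k=0$, so
\begin{equation}\label{eq:ladder}
\iota(\tau\wedge v_k)=v_k,\qquad\dbar(\tau\wedge v_k)=v_{k+1}.
\end{equation}

\begin{lemma}\label{lem:vk}
For $0\le k\le q$ we have $\norm{v_k}^2\le(k!)^2\binom qk\norm g^2$, and $v_{q+1}=0$.
\end{lemma}

\begin{proof}
At a given point choose coordinates in which
\[
\omega=\sqrt{-1}\sum_j dz_j\wedge d\bar z_j,\qquad \omega_h=\sqrt{-1}\sum_j\lambda_j\,dz_j\wedge d\bar z_j .
\]
Then $0\le\lambda_j\le1$, and at most $q$ of the $\lambda_j$ are non-zero. Differentiating $\tau$ gives
\[
\beta=\sum_jd\bar z_j\wedge b_j,\qquad b_j=\frac{\overline{(\partial h/\partial z_j)^\perp}}{|h|^2}\in\C^r .
\]
By \eqref{eq:FS} and polarization, the $b_j$ are mutually orthogonal and $|b_j|^2=\lambda_j/|h|^2$. The elements $d\bar z_j\wedge b_j$ commute and have square zero. Thus
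\[
\beta^k=k!\sum_{|J|=k}\ \prod_{j\in J}(d\bar z_j\wedge b_j),
\]
and this sum is orthogonal. Therefore
\[
|v_k|_\omega^2\,|h|^{2k-2}=(k!)^2\Bigl(\sum_{|J|=k}\prod_{j\in J}\lambda_j\Bigr)\frac{|g|_\omega^2}{|h|^2}.
\]
The sum in parentheses is at most $\binom qk$, and it vanishes for $k>q$.
\end{proof}

\subsection{Descent and end of the proof}
For $k=q,q-1,\dots,0$ we construct $(n,k)$-forms $w_k$ of finite norm, with values in $\Lambda^{k+1}\C^r$, such that
\begin{equation}\label{eq:wk}
\dbar w_k=0,\qquad\iota w_k=v_k .
\end{equation}
Start with $w_q:=\tau\wedge v_q$. It satisfies \eqref{eq:wk} by \eqref{eq:ladder} and Lemma \ref{lem:vk}, and $\norm{w_q}=\norm{v_q}$ by \eqref{eq:pyth}.

Suppose that $w_k$ has been constructed, with $k\ge1$. The weight on $\Lambda^{k+1}\C^r$ is $e^{-\psi}$ with $\psi=\phi-k\log|h|^2$, and
\[
\ddb\psi=\ddb\phi-k\,\omega_h\ge\ddb\phi-k\,\omega .
\]
So the $k$ smallest eigenvalues of $\ddb\psi$ with respect to $\omega$ add up to at least $k(k+\eps_k)-k^2=k\eps_k$. Theorem \ref{thm:AV}, applied to each component, gives a form $u_k$ with
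\[
\dbar u_k=w_k,\qquad \norm{u_k}^2\le\frac{\norm{w_k}^2}{k\eps_k}.
\]
Put
\[
w_{k-1}:=\tau\wedge v_{k-1}+\iota u_k .
\]
Then $\iota w_{k-1}=v_{k-1}$ and $\dbar w_{k-1}=v_k-\iota w_k=0$. By \eqref{eq:pyth} and \eqref{eq:contract},
\begin{equation}\label{eq:recursion}
\norm{w_{k-1}}^2\le\norm{v_{k-1}}^2+\frac{\norm{w_k}^2}{k\eps_k}.
\end{equation}

The last form is $w_0=\sum e_i\wedge f_i$. By \eqref{eq:wk}, the $f_i$ are holomorphic $n$-forms with $\sum h_if_i=g$. Iterating \eqref{eq:recursion} and using Lemma \ref{lem:vk}, we obtain
\[
\norm f^2\le\sum_{k=0}^q\frac{\norm{v_k}^2}{k!\,\eps_1\cdots\eps_k}\le\sum_{k=0}^q\frac{k!\binom qk}{\eps_1\cdots\eps_k}\,\norm g^2=C_\eps\norm g^2 .
\]
This proves Proposition \ref{prop:smooth}, and with it Theorem \ref{thm:A}. \qed

\section{Convex curvature conditions}\label{sec:convex}

We now prove Theorem \ref{thm:B}. If $s_k>k$ for all $k$, then every point of $\cC$ satisfies \eqref{eq:hyp} with $\eps_k=s_k-k$. So $C(\cC)\le C_\eps$ by Theorem \ref{thm:A}. For the converse and the lower bound it is enough to show that
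\begin{equation}\label{eq:lower}
C(\cC)\ge\frac{s}{s-k}\qquad\text{whenever }1\le k\le q\text{ and }s>\max(s_k,k),
\end{equation}
and then to let $s$ decrease to $\max(s_k,k)$. The last assertion of the theorem then follows from Remark \ref{rem:skoda}. For $k=q$, the example below is the known equality case in Skoda's estimate (see \cite[Section 1.1]{Ta25}).

Pick $m\in\cC$ with $m_1+\dots+m_k\le ks$. Average $m$ over the permutations of its first $k$ coordinates, and then increase the coordinates. This shows that $\cC$ contains the point $(s,\dots,s,T,\dots,T)$, with $k$ entries equal to $s$, for some $T\ge q$.

On $X=\C^k_z\times\C^{q-k}_w$ take trivial bundles and
\[
h=(1,z,w),\qquad H=(1,w),\qquad\phi=s\log|h|^2+T\log|H|^2 .
\]
Clearly $\mu_1\ge s$. Fix a point $(z,w)$. For $\dot w\in\C^{q-k}$, let $t(\dot w)$ be the minimizer in \eqref{eq:FS} for the map $H$; it is linear in $\dot w$. The vectors $v=(t(\dot w)z,\dot w)$ form a subspace of dimension $q-k$, on which
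\[
|dh(v)-t(\dot w)h|=|dH(v)-t(\dot w)H| .
\]
Since $|h|\ge|H|$, formula \eqref{eq:FS} shows that $\omega_h\le\ddb\log|H|^2$ on this subspace. By the min-max principle, $\mu_j\ge s+T$ for $j>k$. Hence $(\mu_1,\dots,\mu_q)\in\cC$ everywhere.

Let $g$ be the standard holomorphic volume form. In any solution of the division problem, the coefficient of $f_1$ equals $1$ at the origin. The weight is invariant under $x\mapsto e^{\sqrt{-1}t}x$, so the mean value inequality gives
\[
\frac{\norm f^2}{\norm g^2}\ge\frac{\int_X|h|^{-2s}|H|^{-2T}\,dV}{\int_X|h|^{-2s-2}|H|^{-2T}\,dV}.
\]
For $p>k$ we have
\[
\int_{\C^k}|h|^{-2p}\,dV(z)=\frac{\pi^k\,|H|^{2(k-p)}}{(p-1)\cdots(p-k)}.
\]
So both integrals are finite, because $T\ge q$. For each $w$, the ratio of the integrals in $z$ is $\frac s{s-k}|H|^2\ge\frac s{s-k}$. This proves \eqref{eq:lower}. \qed

\section{Non-convex conditions and flag bundles}\label{sec:flags}

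The counterexamples of Theorem \ref{thm:C} live on flag bundles over $\PP^q$. The curvature comes from the relative anticanonical bundle, which spreads the eigenvalues apart without changing the space of sections. For $q=2$ and $a=b=1$, the bundle $E\otimes\cO(-2)$ below is the one that Ottem \cite[Section 9]{Ot12} used to disprove Kodaira vanishing for partially ample line bundles. That example has $\mu_1=1$. We raise $\mu_1$ by using different power maps for the flags and for the generators.

\begin{proposition}\label{prop:flag}
Let $q\ge2$ and $b\ge a\ge1$ be integers, and set
\[
\gamma:=\frac ba,\qquad c:=q-\frac{q-1}{\gamma},\qquad\kappa:=\gamma^2(q+1)^{2(\gamma-1)} .
\]
There is a counterexample with $r=q+1$ and $n=q(q+1)/2$ in which, almost everywhere,
\[
\mu_k\ge c+\frac{2(k-1)}{\kappa},\qquad k=1,\dots,q .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: the division problem.}
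Let $\mathbb F$ be the manifold of complete flags $V_1\subset\dots\subset V_q\subset\C^{q+1}$. Let $B_j:=\det V_j^*$, with the metric induced from $\C^{q+1}$, and let $\theta_j\ge0$ be its curvature. Recall that $K_{\mathbb F}^{-1}=\bigotimes_{j=1}^qB_j^{2}$. So the relative anticanonical bundle of the map $\mathbb F\to\PP^q$, $V_\bullet\mapsto V_1$, is
\[
B_1^{1-q}\otimes B,\qquad B:=\bigotimes_{j=2}^qB_j^2 .
\]

Pull this fibration back by the map $[y_0:\dots:y_q]\mapsto[y_0^a:\dots:y_q^a]$. We obtain the projective manifold
\[
Y:=\bigl\{([y],V_\bullet)\in\PP^q\times\mathbb F\bigm| V_1=\C\,(y_0^a,\dots,y_q^a)\bigr\}.
\]
It is a fiber bundle over the $y$-space with compact connected fibers. We use the same letters for the pull-backs of $B_j$ and $\theta_j$ to $Y$, and write $\cO(l)$ for the pull-back of $\cO_{\PP^q}(l)$ from the $y$-space. Then $B_1=\cO(a)$ and $K_Y\otimes B=\cO((q-1)a-q-1)$. Set
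\[
E:=B\otimes\cO(qb-(q-1)a),\qquad G:=E\otimes\cO(b),\qquad h:=(y_0^b,\dots,y_q^b).
\]
Then
\[
K_Y\otimes E=\cO(qb-q-1),\qquad K_Y\otimes G=\cO((q+1)(b-1)).
\]
The sections of these two bundles are the homogeneous polynomials in $y$ of the indicated degrees. The section $g:=(y_0\cdots y_q)^{b-1}$ of $K_Y\otimes G$ does not lie in the monomial ideal $(y_0^b,\dots,y_q^b)$. So the division problem for $g$ has no solution on $Y$.

Since $qb-(q-1)a=cb$, the function $|h|^{-2c}$ defines a smooth metric on $\cO(qb-(q-1)a)$. Together with the metric of $B$, it gives a smooth metric $e^{-\phi}$ on $E$ with curvature
\begin{equation}\label{eq:flagcurv}
\Theta=c\,\omega_h+2\sum_{j=2}^q\theta_j\ge0 .
\end{equation}
Let $X$ be the complement of a hyperplane section in $Y$. It is Stein, and $\norm g<+\infty$ on it. A solution of finite norm on $X$ would extend to $Y$, so there is none.

\textbf{Step 2: the curvature of the flags.}
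Given a point of $\mathbb F$, choose an orthonormal basis of $\C^{q+1}$ adapted to it. For a nearby flag, $V_j$ is spanned by the first $j$ columns of a unique lower triangular matrix with ones on the diagonal and entries $\zeta_{li}$, $0\le i<l\le q$. In these coordinates the local weight of $B_j$ is
\[
\sum_{i<j\le l}|\zeta_{li}|^2+O(|\zeta|^3).
\]
With $\xi_l:=d\zeta_{l0}$, we therefore have at the given point
\begin{equation}\label{eq:roots}
\theta_1=\sum_{l=1}^q|\xi_l|^2,\qquad 2\sum_{j=2}^q\theta_j\ge\sum_{l=1}^q2(l-1)|\xi_l|^2 .
\end{equation}
The $\zeta_{l0}$ are affine coordinates for the line $V_1$. So at points of $Y$ with $y_0\cdots y_q\neq0$, the pull-backs of the $\xi_l$ form a basis of the dual of $TY/\ker\omega_h$.

\textbf{Step 3: comparison of $\theta_1$ and $\omega_h$.}
Where $y_0\cdots y_q\ne0$, put $p_i:=|y_i|^{2a}/\sum_j|y_j|^{2a}$ and $\sigma_i:=a\,dy_i/y_i$. By \eqref{eq:FS} and Lagrange's identity,
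\[
\theta_1=\sum_{i<j}p_ip_j\,|\sigma_i-\sigma_j|^2,\qquad
\omega_h=\gamma^2\sum_{i<j}\frac{(p_ip_j)^\gamma}{\bigl(\sum_lp_l^\gamma\bigr)^2}\,|\sigma_i-\sigma_j|^2 .
\]
We have $(p_ip_j)^\gamma\le p_ip_j$, and $\sum_l p_l^\gamma\ge(q+1)^{1-\gamma}$ by Jensen's inequality. Hence $\omega_h\le\kappa\,\theta_1$.

By \eqref{eq:flagcurv} and \eqref{eq:roots}, the form that $\Theta$ induces on $TY/\ker\omega_h$ is at least $c\,\omega_h+\sum_l2(l-1)|\xi_l|^2$. On the subspace $\xi_1=\dots=\xi_{k-1}=0$, which has codimension $k-1$, this is at least
\[
c\,\omega_h+2(k-1)\theta_1\ge\Bigl(c+\frac{2(k-1)}\kappa\Bigr)\omega_h .
\]
The min-max principle gives the bound for $\mu_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
In the examples of Proposition \ref{prop:flag} we have $\mu_k=+\infty$ for $k>q$, so only $k\le q$ matters.

(1) Fix $q\ge2$, and take a rational $\gamma>1$ so close to $1$ that $\kappa<2$. Then $c>1$, and $\mu_k\ge\alpha k$ with $\alpha:=\min(c,2/\kappa)>1$.

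(2) There are $\alpha<2$ and a positive integer $N$ such that $m_k\le N+\alpha(k-1)$ for all $k$. Take $a=q$ and $b=q+N$. As $q\to\infty$,
\[
c=\frac{q(N+1)}{q+N}\longrightarrow N+1,\qquad\kappa=\Bigl(1+\frac Nq\Bigr)^2(q+1)^{2N/q}\longrightarrow1 .
\]
For large $q$ we thus have $c\ge N$ and $2/\kappa\ge\alpha$, and so $\mu_k\ge m_k$ for all $k$.

(3) If $\alpha\ge2$ and $\alpha+\beta>1$, then \eqref{eq:odd} holds with $\eps=\alpha+\beta-1$, and Theorem \ref{thm:A} applies. If $\alpha<2$, part (2) gives a counterexample. If $\alpha+\beta\le1$, take $X=\C$, $h=(1,z)$, $\phi=\log(1+|z|^2)$ and $g=dz$. Then $\mu_1=1$ and $\norm g<+\infty$, but no non-zero holomorphic $f$ has finite norm.
\end{proof}

\end{document}
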